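\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zz}{\mathfrak z}
\newcommand{\Cen}{\mathcal C^{\rm for}}
\newcommand{\Nor}{\mathcal N^{\rm for}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title[Generic centralizers and normalizers]{Centralizers and normalizers of generic resonant and nilpotent vector fields}
\author{Claude}
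\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C14; 34C20; 37G05; 13N15.}
\keywords{Formal vector field; centralizer; normalizer; normal form; Jacobi multiplier.}

\begin{document}

\begin{abstract}
We determine the formal centralizer of a generic vector field in Poincar\'e-Dulac normal form, for every semisimple linear part $A_s$ whose own centralizer is infinite dimensional. It is spanned by the vector field and an explicit space of diagonal matrices. When $A_s$ has at least two independent polynomial first integrals, the exceptions have infinite codimension, so that any finite jet may be prescribed. In that case we also determine the normalizer and exclude meromorphic first integrals and inverse Jacobi multipliers. This proves a conjecture of Kruff, Walcher and Zhang, and shows that a generic vector field with nilpotent linear part has trivial centralizer in every dimension. For a class of linear parts which properly contains the one treated by these authors, a condition on a finite jet already determines the centralizer.
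\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The infinitesimal symmetries of a formal differential equation $\dot x=f(x)=Ax+\cdots$ on $\CC^n$ form the centralizer $\Cen(f)$, and its infinitesimal orbital symmetries form the normalizer $\Nor(f)$. Some symmetries are forced by the eigenvalues of $A$. If $f$ is in Poincar\'e-Dulac normal form (PDNF), then it commutes with a space $\zz$ of diagonal matrices which contains the semisimple part $A_s$ of $A$. The dimension $d$ of $\zz$ is the toric degree of Zung \cite{Zu}. We ask whether a generic $f$ commutes with anything besides $\zz+\CC f$.

Let $r$ be the maximal number of algebraically independent polynomial first integrals of $\dot x=A_sx$. For $r=0$ there are only finitely many resonances, and Kruff, Walcher and Zhang \cite{KWZ} showed that $\dim\Cen(f)\geq n$. For $r\geq1$ they proved that a generic centralizer is spanned by $f$ and linear vector fields, under two assumptions: the polynomial first integrals of $A_s$ form a polynomial ring, and the vector fields $x_je_j$ generate the centralizer of $A_s$ over this ring \cite[Theorem 6]{KWZ}. In their setting $A$ is invertible with simple eigenvalues. They conjectured that for every $A_s$ the vector field obtained from a generic $f$ by reduction by invariants has trivial centralizer \cite[Remark 9]{KWZ}. They named generic triviality of the centralizer for nilpotent $A$ as the main open problem, and they also left open the structure of the normalizer \cite[Subsection 4.4]{KWZ}.

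Cerveau and Lins Neto \cite{CLN} studied analytic centralizers in the plane in detail. In higher dimensions they proved triviality when $A=0$ and the lowest homogeneous part of $f$ is sufficiently general. Nonintegrability of particular normal forms was shown by Yamanaka \cite{Yam} and Yagasaki \cite{Yag}. For a recent account of normal form theory see Romanovski and Walcher \cite{RW}.

The genericity results of \cite{KWZ,CLN} rest on the centralizer of a lowest order term. That centralizer may be infinite dimensional, as it is for a nilpotent matrix, and we argue differently. A symmetry of a generic $f$ can be differentiated with respect to the Taylor coefficients of $f$. This shows that the image of $\ad f$ is large, and a count of dimensions shows that it cannot be.

\subsection{Overview and main results}
Section \ref{basicsec} fixes the notation and the notion of genericity. We call $f$ transcendental if its resonant coefficients beyond some degree are algebraically independent over the earlier ones. The remaining vector fields form a set of infinite codimension (Proposition \ref{thinprop}). Section \ref{cokersec} contains the dimension count (Proposition \ref{keyprop}).

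The main result is Theorem \ref{mainthm} in Section \ref{centsec}. For $r\geq2$, arbitrary $A$ and transcendental $f$ it states that
\[
\Cen(f)=\zz\oplus\CC f,\qquad \Nor(f)=\zz\oplus\CC[[x_1,\ldots,x_n]]\,f,
\]
that $f$ has no nonconstant meromorphic first integral, and that the reduced vector field has trivial centralizer. Theorem \ref{onethm} treats $r=1$. Together they give the generic centralizer for every $A_s$ with $r\geq 1$ and prove the conjecture (Corollary \ref{allcor}). The nilpotent problem is the special case $A_s=0$ (Corollary \ref{nilcor}).

Transcendence involves infinitely many coefficients, whereas \cite[Theorem 6]{KWZ} imposes conditions on a finite jet. Theorem \ref{jetthm} extends that result, with the same kind of genericity, to a larger class of linear parts. We do not prove a finite jet version for all $A$. In Section \ref{jacobisec} we show that transcendental vector fields with $r\geq2$ have no inverse Jacobi multiplier (Theorem \ref{jacthm}). The Appendix supplies a fact on linear differential equations which is needed only for $r=1$.

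\section{Basic notions and results}\label{basicsec}

\subsection{Notation and known facts}
Let $\OO=\CC[[x_1,\ldots,x_n]]$. For $g,h\in\OO^n$ and $\phi\in\OO$ we write $X_g(\phi)=D\phi\cdot g$ and $[g,h]=Dh\cdot g-Dg\cdot h$, so that $[g,\phi h]=X_g(\phi)h+\phi[g,h]$. Set
\[
\Cen(f)=\{g\in\OO^n;\,[g,f]=0\},\qquad \Nor(f)=\{g\in\OO^n;\,[g,f]\in\OO f\}.
\]

\noindent{\bf Blanket assumptions.}
\begin{itemize}
\item $A=A_s+A_n$, where $A_s=\diag(\lambda_1,\ldots,\lambda_n)$, and $A_n$ is strictly upper triangular and commutes with $A_s$. We allow $A_s=0$.
\item $f=Ax+\cdots$ is in PDNF, that is, $[A_s,f]=0$. We put $\wt f=f-A_s$.
\end{itemize}

The \emph{multidegree} of a vector monomial $x^me_j$ is $m-e_j\in\mathbb Z^n$. Multidegrees add under brackets. The monomial is \emph{resonant} if $\langle m-e_j,\lambda\rangle=0$; here $|m|\leq1$ is allowed. The series in resonant monomials form the Lie algebra $\LL=\Cen(A_s)$, and $\LL_{>k}$ consists of those without terms of degree $\leq k$. For $D=\diag(\mu_1,\ldots,\mu_n)$ write $\langle b,D\rangle=\sum b_i\mu_i$. Then $\ad D$ multiplies a monomial of multidegree $b$ by $\langle b,D\rangle$. Define
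\[
\zz=\{D\text{ diagonal};\ \langle m-e_j,D\rangle=0\text{ for all resonant }x^me_j\},\qquad d=\dim\zz.
\]
A vector field commuting with all $Q_j:=x_je_j$ is linear and diagonal, so $\zz$ is the center of $\LL$.

For $\alpha\in\CC$ let $\OO_\alpha$ consist of the series in monomials $x^m$ with $\langle m,\lambda\rangle=\alpha$. Thus $R:=\OO_0$ is the ring of formal first integrals of $A_s$. Let $\mm$ be its maximal ideal and $K$ its quotient field. The number $r$ is the rank of the semigroup
\[
\Gamma=\{a\in\mathbb Z_+^n;\,\langle a,\lambda\rangle=0\}.
\]
From now on $r\geq1$, which is equivalent to $\dim\LL=\infty$. Then
\begin{equation}\label{lower}
\zz+\CC f\subseteq\Cen(f)\quad\text{and}\quad\dim\Cen(f)\geq d+1\quad\text{for every }f,
\end{equation}
because $f\notin\zz$ unless $f=A_s$.

By Walcher \cite[Proposition 1.6]{Wa91}, the algebra $\CC[\Gamma]$ of polynomial first integrals is generated by finitely many nonconstant monomials $y_1,\ldots,y_\ell$, and the polynomial elements of $\OO_\alpha$ and of $\LL$ form finitely generated modules over it. Passing to completions, $R$ is a Noetherian local domain of dimension $r$, and the $R$-modules $\OO_\alpha$ and $\LL$ are generated by finitely many monomials. Since $R=K\cap\OO$, the ring $R$ is normal.

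Let $\Theta$ be the module of $\CC$-linear derivations of $R$. Each $\gamma\in\Theta$ maps $\mm^{N+1}$ into $\mm^N$, so it is determined by the $\gamma(y_i)$, and $\Theta$ embeds in $R^\ell$. For $g\in\LL$ the \emph{reduced vector field} is $\wh g=X_g|_R\in\Theta$. Geometrically, $\Theta$ consists of the formal vector fields on the Zariski closure of the image of $(y_1,\ldots,y_\ell)$, which is the variety where the reduction of \cite{KWZ} is uniquely defined.

Finally, let $S$ be the set of all $i$ such that $a_i>0$ for some $a\in\Gamma$, and let $\OO^S\supseteq R$ be the ring of series in the $x_i$ with $i\in S$.

\begin{lemma}\label{ranklem}
\begin{enumerate}[$(a)$]
\item If $j\in S$ then $\OO_{\lambda_j}\subseteq\OO^S$. Hence $X_g(\OO^S)\subseteq\OO^S$ for all $g\in\LL$.
\item Every $R$-module $\OO_\alpha\cap\OO^S$ has rank at most one.
\item $K\otimes_R\Theta$ is spanned by $\wh Q_1,\ldots,\wh Q_n$ and has dimension $r$.
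\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a^*\in\Gamma$ with support $S$. If $x^m\in\OO_{\lambda_j}$ and $j\in S$, then $m-e_j+a^*\in\Gamma$, which gives $(a)$. If $x^m,x^{m'}\in\OO_\alpha\cap\OO^S$, then $m-m'+Na^*\in\Gamma$ for large $N$, so $x^m/x^{m'}\in K$. This gives $(b)$. For $\gamma\in\Theta$ the map $a\mapsto\gamma(x^a)/x^a$ from $\Gamma$ to $K$ is additive. The additive maps form an $r$-dimensional $K$-space spanned by the maps $a\mapsto a_i$, and these correspond to the $\wh Q_i$.
\end{proof}

Give $x_i$ the \emph{weight} $n+i$, and a vector monomial of multidegree $b$ the weight $\sum b_i(n+i)$. Every nonlinear monomial has positive weight, and so does every monomial of a strictly upper triangular matrix. Hence $X_{\wt f}$ and $\ad\wt f$ raise weights by at least one. The following consequences are familiar; compare \cite[Lemma 2.2]{Wa00} and \cite[Theorem 1]{KWZ}.

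\begin{lemma}\label{nflem}
\begin{enumerate}[$(a)$]
\item For $c\in\OO$ there is $\beta\in\OO$ with $\beta(0)=0$ and $c+X_f(\beta)\in R$. If $c\in\OO^S$ one can take $\beta\in\OO^S$.
\item If $X_f(\phi)=c\phi$ with $\phi\in\OO$ and $c\in R$, then $\phi\in\OO_{c(0)}$.
\item If $[f,g]\in\LL$ then $g\in\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\OO$ is the direct product of the $\OO_\alpha$. For $c\in R$, the operator $X_f-c$ acts on $\OO_\alpha$ and on $\OO_\alpha\cap\OO^S$ as the scalar $\alpha-c(0)$ plus an operator that raises weights. It is therefore bijective there unless $\alpha=c(0)$. This gives $(b)$, and the case of the operator $X_f$ gives $(a)$. The same argument for $\ad f$ gives $(c)$.
\end{proof}

\subsection{Transcendental vector fields}
Algebraic independence of coefficients is a common way to express genericity of polynomial vector fields; see e.g.\ \cite{Ja}. We require it only for the tail of the Taylor series.

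\begin{definition}
Let $k\geq1$. We call $f$ \emph{$k$-transcendental} if the coefficients in $f$ of all resonant monomials of degree $>k$ are algebraically independent over the subfield of $\CC$ generated by the coefficients of degree $\leq k$. We call $f$ \emph{transcendental} if this holds for some $k$.
\end{definition}

Let $J^m$ be the affine space of $m$-jets $j^mf$ of PDNF with linear part $A$.

\begin{proposition}\label{thinprop}
\begin{enumerate}[$(a)$]
\item Fix a $k$-jet. Its extensions are $k$-transcendental outside a countable union of hypersurfaces, each given by a polynomial in finitely many coefficients.
\item For every $c$ there are countably many algebraic sets $Z_i\subseteq J^{m_i}$ of codimension $\geq c$ such that every $f$ with linear part $A$ is transcendental or satisfies $j^{m_i}f\in Z_i$ for some $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$ holds because the jet generates a countable field. For $(b)$, let $\mathbb F$ be the field generated by the entries of $A$, and put
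\[
c_m=\dim J^m-{\rm trdeg}_{\mathbb F}\,\mathbb F(j^mf).
\]
This sequence is nondecreasing. If it is constant for $m\geq k$, then $f$ is $k$-transcendental. Otherwise some $c_m\geq c$, and $j^mf$ lies on an algebraic set of codimension $c_m$ defined over $\mathbb F$. There are only countably many such sets.
\end{proof}

Part $(b)$ is what we mean by infinite codimension. By $(a)$, if the coefficients of degree $>k$ are drawn independently from distributions without atoms, then $f$ is almost surely $k$-transcendental. The coefficients may decay as fast as one likes, so every jet has convergent transcendental extensions.

A derivation $\delta$ of the field $\CC$ acts on series and on vector fields through their coefficients. It becomes a derivation of $\OO$ and of its quotient field, commutes with all $\partial/\partial x_i$, and preserves $\OO_\alpha$, $\OO^S$ and $\LL$. In particular
\[
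\delta(X_g(\phi))=X_{\delta g}(\phi)+X_g(\delta\phi),\qquad \delta[g,h]=[\delta g,h]+[g,\delta h].
\]

\begin{lemma}\label{deltalem}
If $f$ is $k$-transcendental, then for every $v\in\LL_{>k}$ there is a derivation $\delta$ of $\CC$ with $\delta f=v$.
\end{lemma}
\begin{proof}
Let $\delta$ vanish on the field generated by the coefficients of degree $\leq k$. Its values on an algebraically independent family over this field can be prescribed freely, and in characteristic zero it then extends to $\CC$.
\end{proof}

\section{Cokernels along the reduced vector field}\label{cokersec}

Throughout this section $r\geq2$ and $f$ is $k$-transcendental. We use the Artin-Rees lemma and Hilbert-Samuel functions as in \cite{Mat}.

\begin{lemma}\label{divisorlem}
No prime ideal of height one in $R$ contains all $\wh f(y_i)$. In particular $\wh f\neq0$.
\end{lemma}
\begin{proof}
Suppose that $\pp$ is such an ideal, and let $\pi$ be a uniformizer of the discrete valuation ring $R_\pp$. Then $\wh f(x^a)=\pi z_a$ with $z_a\in R_\pp$ for all $a\in\Gamma$. Since $r\geq2$ we have $\pp\neq\mm$, say $y_1\notin\pp$. For a diagonal matrix $D$ choose $\delta$ with $\delta f=y_1^kD$. As $\delta$ kills monomials, we get
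\begin{equation}\label{modp}
\langle a,D\rangle\,y_1^kx^a\equiv\delta(\pi)z_a\pmod{\pi R_\pp},\qquad a\in\Gamma.
\end{equation}
Assume that $\pp$ contains a monomial, and write it as $u\pi^\nu$ with a unit $u$ and $\nu\geq1$. From $\delta(u\pi^\nu)=0$ we get $\delta(\pi)\in\pi R_\pp$. Then \eqref{modp} fails for $D=I_n$ and $x^a=y_1$.

So $\pp$ contains no monomial. Take linearly independent $a,a'\in\Gamma$. As $D$ varies, the pairs of left hand sides of \eqref{modp} for $a$ and $a'$ span a plane over the residue field. But all of them are multiples of $(z_a,z_{a'})$, a contradiction.
\end{proof}

\begin{definition}
Let $M$ be a finitely generated $R$-module and $\gamma\in\Theta$. A \emph{connection along $\gamma$} is a $\CC$-linear map $P:M\to M$ with $P(\phi u)=\gamma(\phi)u+\phi P(u)$ for $\phi\in R$ and $u\in M$. A \emph{contracting module} is a pair $(M,\nabla)$, where $\nabla$ is a connection along $\wh f$ and there is an integer $b\geq1$ such that
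\[
\nabla^{bN}M\subseteq\mm^NM\quad\text{for all }N\geq1.
\]
\end{definition}

\begin{lemma}\label{contrlem}
Submodules and quotients of a contracting module are contracting, provided that the submodule in question is $\nabla$-stable. The following are contracting:
\[
(\OO_\alpha,\,X_{\wt f}-c)\ \text{ for }c\in\mm,\qquad(\LL,\,\ad f),\qquad(\Theta,\,\ad\wh f).
\]
\end{lemma}
\begin{proof}
The first assertion is clear for quotients and follows from Artin-Rees for submodules. In the first two examples $\nabla$ raises weights. Each monomial of the module is one of finitely many generators times a product of the $y_i$, and the number of factors grows at least linearly with the weight. Hence these modules are contracting.

In particular $\wh f^{\,bN}(R)\subseteq\mm^N$ for some $b$. For $\gamma\in\Theta$ and $j=2b(N+1)$, the derivation $(\ad\wh f)^j\gamma$ is a linear combination of the operators $\wh f^{\,j-i}\gamma\wh f^{\,i}$, and each of these maps $R$ into $\mm^N$. So $(\ad\wh f)^j\Theta\subseteq\Theta\cap\mm^NR^\ell$, and Artin-Rees applies again.
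\end{proof}

The next result is the main tool. Its proof compares differential operators with linear maps between spaces of bounded degree, a device reminiscent of Joseph's proof of Bernstein's inequality (see \cite[Chapter 9]{Cou}).

\begin{proposition}\label{keyprop}
Let $(M,\nabla)$ be a contracting module of positive rank. Let $P:M\to M$ be either multiplication by a nonzero $h\in R$, or a connection along some $\gamma\in\Theta$ with $\gamma\notin K\wh f$. Then $(PM+\nabla M)/\nabla M$ has infinite dimension over $\CC$.
\end{proposition}
\begin{proof}
Put $E_N=M/(\nabla M+\mm^NM)$ and $F_N=M/(PM+\nabla M+\mm^NM)$. We show that $\dim E_N\geq cN^{r-1}$ with $c>0$ and that $\dim F_N=O(N^{r-2})$. This suffices, since $r\geq2$ and $\dim E_N-\dim F_N\leq\dim(PM+\nabla M)/\nabla M$.
\begin{enumerate}[$(i)$]
\item As $M$ has positive rank, $\dim M/\mm^NM$ grows like $N^r$. On this space $\nabla^{bN}=0$, so all Jordan blocks of $\nabla$ have size at most $bN$. The number of blocks is $\dim E_N$, and the lower bound follows.

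\item In $R[\xi]=R[\xi_1,\ldots,\xi_\ell]$ let $\sigma=\sum\wh f(y_i)\xi_i$. Let $\tau=h$ in the first case and $\tau=\sum\gamma(y_i)\xi_i$ in the second. We claim that no prime $\mathfrak P$ of height one contains both. If $\pp=\mathfrak P\cap R\neq0$, then $\mathfrak P=\pp[\xi]$ and $\pp$ has height one, so $\sigma\notin\mathfrak P$ by Lemma \ref{divisorlem}. If $\mathfrak P\cap R=0$ and $\sigma\in\mathfrak P$, then the linear form $\sigma$ generates $\mathfrak PK[\xi]$. By hypothesis it does not divide $\tau$, which proves the claim.

Let $\mathfrak M=(\mm,\xi)$ and $\overline M=M[\xi]/(\sigma,\tau)M[\xi]$. By the claim, $\overline M_{\mathfrak M}$ has Krull dimension at most $r+\ell-2$. Therefore
\begin{equation}\label{HS}
\dim\overline M/\mathfrak M^{2N}\overline M=O(N^{r+\ell-2}).
\end{equation}

\item Let $\Pi_N$ be the space of polynomials of degree $<N$ in indeterminates $Y_1,\ldots,Y_\ell$, and let $M[\xi]_{<N}$ consist of the elements of degree $<N$ in $\xi$. Define
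\[
T:M[\xi]_{<N}\to{\rm Hom}_\CC(\Pi_N,M),\qquad T(u\xi^\nu)(q)=(\partial^\nu q)(y_1,\ldots,y_\ell)\,u.
\]
The value of $T(\sum u_\nu\xi^\nu)$ at $Y^\mu$ is $\mu!\,u_\mu$ plus terms which involve only the $u_\nu$ with $|\nu|<|\mu|$. Hence $T$ is bijective. It induces a surjection onto ${\rm Hom}_\CC(\Pi_N,F_N)$, whose kernel we call $Z$.

Clearly $Z$ contains $\mm^NM[\xi]_{<N}$. For $|\nu|<N-1$ the chain rule gives
\[
\nabla\circ T(u\xi^\nu)=T\bigl(\sigma u\xi^\nu+\nabla(u)\xi^\nu\bigr).
\]
So $\sigma u\xi^\nu$ agrees with an element of $Z$ up to terms of lower degree in $\xi$. Using $P$ in place of $\nabla$, the same holds for $\tau u\xi^\nu$ whenever $|\nu|+\deg_\xi\tau<N$. Filtering by degree in $\xi$, we obtain
\[
\dim\Pi_N\cdot\dim F_N={\rm codim}\,Z\leq\dim\overline M/\bigl(\mm^N+(\xi)^N\bigr)\overline M.
\]
Now $\mathfrak M^{2N}\subseteq\mm^NR[\xi]+(\xi)^N$, and $\dim\Pi_N$ grows like $N^\ell$. Thus \eqref{HS} yields $\dim F_N=O(N^{r-2})$.\qedhere
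\end{enumerate}
\end{proof}

\begin{corollary}\label{subcor}
Let $(M,\nabla)$ be contracting and torsion free. Assume that $M$ has rank at most one, or that every first integral of $\wh f$ in $K$ is constant.
\begin{enumerate}[$(a)$]
\item If $M_1$ is a stable submodule and $M/M_1$ is torsion free, then $(M_1\cap\nabla M)/\nabla M_1$ has finite dimension.
\item $\nabla M$ contains no nonzero $R$-submodule.
\end{enumerate}
\end{corollary}
\begin{proof}
If the rank is at most one, then $M_1$ is $0$ or $M$ and $(a)$ is trivial. In general $\nabla$ maps the kernel of the induced connection on $M/M_1$ onto $(M_1\cap\nabla M)/\nabla M_1$. If $\wh f$ has only constant first integrals in $K$, then elements of this kernel that are independent over $\CC$ are independent over $K$. To see this, apply $\nabla$ to a shortest relation with one coefficient equal to $1$. So the kernel has finite dimension, which proves $(a)$.

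For $(b)$, let $M_0$ be the largest submodule contained in $\nabla M$, and suppose $M_0\neq0$. By the Leibniz rule $M_0+\nabla M_0$ is a submodule, so $M_0$ is stable. Then so is $M_1=M\cap KM_0$. Choose $h\neq0$ with $hM_1\subseteq M_0$. By $(a)$ the space $(hM_1+\nabla M_1)/\nabla M_1$ has finite dimension, contrary to Proposition \ref{keyprop}.
\end{proof}

\section{Generic centralizers and normalizers}\label{centsec}

\subsection{At least two independent invariants}

\begin{theorem}\label{mainthm}
Let $r\geq2$ and let $f$ be transcendental. Then:
\begin{enumerate}[$(a)$]
\item Every first integral of $f$ in the quotient field of $\OO$ is constant.
\item If $\gamma\in\Theta$ and $[\gamma,\wh f]\in R\wh f$, then $\gamma\in R\wh f$. If $[\gamma,\wh f]=0$, then $\gamma\in\CC\wh f$.
\item $\Cen(f)=\zz\oplus\CC f$.
\item $\Nor(f)=\zz\oplus\OO f$.
\end{enumerate}
\end{theorem}
\begin{proof}
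Let $f$ be $k$-transcendental. Whenever $v\in\LL_{>k}$ is given, $\delta$ denotes a derivation with $\delta f=v$.
\begin{enumerate}[$(i)$]
\item Let $H=\phi_1/\phi_2$ be a first integral, with $\phi_1,\phi_2\in\OO$ relatively prime. Then $X_f(\phi_i)=c\phi_i$ with a common $c\in\OO$. Multiplying both $\phi_i$ by $\exp\beta$, with $\beta$ from Lemma \ref{nflem}$(a)$, we may assume $c\in R$. Then $\phi_1,\phi_2\in\OO_\alpha$ with $\alpha=c(0)$. Consider the contracting module
\[
M=\OO_{2\alpha},\qquad\nabla=X_f-2c=X_{\wt f}-2(c-\alpha).
\]
Applying $\delta$ to $X_f(H)=0$ gives $X_v(H)=-X_f(\delta H)$. Moreover $\phi_2^2\,\delta H=\phi_2\delta\phi_1-\phi_1\delta\phi_2\in M$. Hence
\[
\phi_2^2X_v(H)=-\nabla(\phi_2^2\,\delta H)\in\nabla M\quad\text{for all }v\in\LL_{>k}.
\]
The left hand sides form an $R$-submodule of $M$. If it is zero, then taking $v=y_1^kQ_i$ shows that $H$ is constant.

Suppose first that $H\in K$. By Lemmas \ref{ranklem} and \ref{nflem} the whole argument can be carried out in $\OO^S$, with $M$ replaced by the rank one module $\OO_{2\alpha}\cap\OO^S$. Corollary \ref{subcor}$(b)$ shows that $H$ is constant. From now on, therefore, Corollary \ref{subcor} is available in every rank. Applied to $\OO_{2\alpha}$ it proves $(a)$.

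\item Let $[\gamma,\wh f]=c\wh f$ with $c\in R$. The commutator $\gamma'=[\delta,\gamma]$ is a derivation of $R$ which kills $\CC$, so $\gamma'\in\Theta$. Also $[\delta,\wh f]=\wh v$. The Jacobi identity gives
\begin{equation}\label{normvar}
[\gamma,\wh v]-c\,\wh v=[\wh f,\gamma']+\delta(c)\wh f.
\end{equation}
By Lemma \ref{ranklem}$(c)$ there is a nonzero $h\in R$ such that every element of $h\Theta$ has the form $\wh v$ with $v\in\LL_{>k}$. The map
\[
P(\theta)=[\gamma,h\theta]-ch\theta
\]
is a connection along $h\gamma$ on $\Theta$, and $P(\wh f)=\gamma(h)\wh f$. Hence $P$ descends to the contracting module $M=\Theta/R\wh f$, which has rank $r-1>0$. By \eqref{normvar} we have $PM\subseteq\nabla M$. Proposition \ref{keyprop} forces $\gamma=\beta\wh f$ with $\beta\in K$.

By Lemma \ref{divisorlem}, $\beta\in R_\pp$ for all primes $\pp$ of height one. Since $R$ is normal, $\beta\in R$. If $c=0$ then $\wh f(\beta)=0$, and $\beta$ is constant by $(a)$. This proves $(b)$.

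\item Let $g\in\Cen(f)$. Then $g\in\LL$ by Lemma \ref{nflem}$(c)$. By $(b)$ we may subtract a constant multiple of $f$ and assume $\wh g=0$, so that $\ad g$ is $R$-linear on $\LL$. Applying $\delta$ to $[g,f]=0$ gives $[g,v]=[f,\delta g]$. Thus the submodule $[g,\LL_{>k}]$ lies in $[f,\LL]$, and it is zero by Corollary \ref{subcor}$(b)$. Since $y_1^k\LL\subseteq\LL_{>k}$, the element $g$ is central in $\LL$, that is, $g\in\zz$. This proves $(c)$.

\item Let $[g,f]=cf$ with $c\in\OO$. For every $\beta\in\OO$ one has
\[
[g-\beta f,f]=(c+X_f(\beta))f.
\]
By Lemma \ref{nflem} we may thus assume $c\in R$, and then $g\in\LL$ and $[\wh g,\wh f]=c\wh f$. By $(b)$, subtracting an element of $Rf$ achieves $\wh g=0$, while $c$ remains in $R$. Then $c\wh f=0$, so $c=0$, and $g\in\zz$ by step $(iii)$. The sums in $(c)$ and $(d)$ are direct because $\wh f\neq0$, whereas $\wh D=0$ for $D\in\zz$.\qedhere
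\end{enumerate}
\end{proof}

\subsection{A single invariant}

\begin{theorem}\label{onethm}
Let $r=1$ and let $f$ be $1$-transcendental. Then:
\begin{enumerate}[$(a)$]
\item The centralizer of $\wh f$ in $\Theta$ is $\CC\wh f$, and $d+1\leq\dim\Cen(f)\leq n$.
\item If $A$ has only one Jordan block for each eigenvalue, then $\Cen(f)=\zz\oplus\CC f$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[$(i)$]
\item Here $\Gamma=\mathbb Z_+a$ and $R=\CC[[z]]$ with $z=x^a$. Since $X_{\wt f}$ raises weights, $\wh f(z)\in z^2R$. The coefficient of $z^2$ is nonzero, because it involves the coefficients of the $zQ_i$, $i\in S$. Thus $\varepsilon=z^2/\wh f(z)$ is a unit, and $\vartheta=(\varepsilon/z)X_{\wt f}$ acts on $K$ as $z\,d/dz$. Every element of $\Theta$ has the form $\beta\wh f$ with $\beta\in K$, and it commutes with $\wh f$ only for constant $\beta$. Hence
\[
\Cen(f)=\mathfrak s\oplus\CC f,\qquad\mathfrak s=\{g\in\Cen(f);\,\wh g=0\}.
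\]
An element of $\mathfrak s$ has no constant term, since $x_j\in R$ whenever $e_j$ is resonant. In the next two steps we show:
\begin{equation}\label{nonil}
\text{If }g\in\mathfrak s\text{ and }Dg(0)\text{ is nilpotent, then }g=0.
\end{equation}

\item By Farkas' lemma there is $\omega\in\QQ^n$, orthogonal to all integer vectors $b$ with $\langle b,\lambda\rangle=0$, such that $\omega_i=0$ for $i\in S$ and $\omega_i>0$ otherwise. Every $x^m\in\OO_{\lambda_j}$ satisfies $\langle m,\omega\rangle=\omega_j$.

Suppose that $g\neq0$ violates \eqref{nonil}, and choose $j$ with $X_g(x_j)\neq0$ and $\omega_j$ minimal. The monomials in $\OO_{\lambda_j}$ that are not divisible by $z$ form an $R$-basis. On $V=K\otimes_R\OO_{\lambda_j}$ the map $X_g$ is nonzero, $K$-linear and commutes with $\vartheta$, so the traces of its powers are constants. As $Dg(0)$ is nilpotent, $X_g$ is nilpotent on $\OO_{\lambda_j}/z\OO_{\lambda_j}$. Hence these traces vanish and $X_g$ is nilpotent on $V$. In particular $\dim V>1$, so $j\notin S$ by Lemma \ref{ranklem}.

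\item Let $V'$ be spanned by the basis monomials that involve only variables $x_i$ with $\omega_i<\omega_j$. It is stable under $\vartheta$, and $X_g(V')=0$. Every other basis monomial is a variable $x_i$ with $\omega_i=\omega_j$ times a monomial in $\OO^S$. By Lemma \ref{ranklem}$(b)$ each $i$ occurs at most once. For the indices $i$ that occur, let $t_i$ be the coefficient of $zQ_i$ in $f$. Let $\mathbb F$ be the algebraic closure of the field generated by all other coefficients of $f$.

The matrix of $\vartheta$ on $V'$ has entries in $\mathbb F((z))$. On $V/V'$ we have
\[
\vartheta=z\frac{d}{dz}+B+\varepsilon\diag(t_i),
\]
where $\varepsilon$ and the entries of $B$ lie in $\mathbb F((z))$. By Lemma \ref{odelem} in the Appendix, the composition factors of $V/V'$ over the field of Puiseux series are pairwise nonisomorphic, and none of them occurs in $V'$.

A nonzero endomorphism with square zero produces a repeated composition factor. Hence the nilpotent map $X_g$ vanishes on $V/V'$. It then induces a morphism $V/V'\to V'$, which must be zero as well. This contradiction proves \eqref{nonil}.

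\item For $g\in\mathfrak s$ and $c\in\CC$, the Lie derivative along $Dg(0)+cI_n$ maps $z$ to $c|a|z$. By \eqref{nonil} this matrix is therefore nilpotent only if $c=0$ and $g=0$. Nilpotency is expressed by $n$ homogeneous equations, so $\dim\mathfrak s+1\leq n$. With \eqref{lower} this proves $(a)$.

\item Under the hypothesis of $(b)$, let $g\in\mathfrak s$. As $Dg(0)$ commutes with $A$, it equals $q(A)$ for a polynomial $q$. So it is upper triangular with diagonal $D=q(A_s)$. Let $\Delta$ be the set of multidegrees of the resonant monomials that are nonlinear or strictly upper triangular. They have positive weight, and they include all multidegrees occurring in $g-D$ and in $\wt f$.

Suppose that $b\in\Delta$ has minimal weight subject to $\langle b,D\rangle\neq0$. Since $D=q(A_s)$, it belongs to a nonlinear monomial. So it occurs in $\wt f$, and hence in $[D,\wt f]$. By minimality $b$ is not a sum of two elements of $\Delta$, so it does not occur in $[g-D,\wt f]$. This contradicts $[g,\wt f]=0$.

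Thus $D=q(A_s)$ commutes with all linear and nonlinear resonant monomials. A resonant $e_j$ adds no condition, since then $x_j^2e_j$ is resonant too. Therefore $D\in\zz$, and $g=D$ by \eqref{nonil}.\qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{derogex}
The hypothesis in part $(b)$ cannot be dropped, and so Theorem \ref{mainthm}$(c)$ does not extend to all $A$ with $r=1$. Take $A=\diag(0,1,1)$, with coordinates $(z,u)\in\CC\times\CC^2$. Then $d=1$, and every PDNF has the form
\[
f=\bigl(z^2c(z),\ (I_2+zB(z))u\bigr).
\]
The vector field $(0,G(z)u)$ commutes with $f$ exactly when $c\,zG'=BG-GB$. For $1$-transcendental $f$ the eigenvalues of $B(0)$ do not differ by an integer multiple of $c(0)$. So every $G(0)$ commuting with $B(0)$ extends to a power series solution, and $\dim\Cen(f)=3=n$.
\end{example}

For given $A_s$, the condition in Theorem \ref{onethm}$(b)$ holds on a dense Zariski open set of matrices $A_n$. With Proposition \ref{thinprop} we obtain the following result, which contains the conjecture of \cite[Remark 9]{KWZ}.

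\begin{corollary}\label{allcor}
Let $A_s$ have infinite dimensional formal centralizer. For $A_n$ in a dense Zariski open set (for all $A_n$ if $r\geq2$), and for nonlinear terms outside a countable union of hypersurfaces, the centralizer of $\wh f$ is $\CC\wh f$ and $\Cen(f)=\zz\oplus\CC f$. In particular the bound \eqref{lower} is sharp for every such $A_s$.
\end{corollary}

We next remove the assumption of normal form.

\begin{corollary}\label{nilcor}
Let $h=Bx+\sum_{j\geq2}h_j$ be a formal vector field whose coefficients of degree $>k$ are algebraically independent over the field generated by those of degree $\leq k$, for some $k\geq1$. Assume $r\geq2$ for the eigenvalues of $B$. Then $\dim\Cen(h)=d+1$ and $\Nor(h)=\Cen(h)+\OO h$. In particular, if $n\geq2$ and $B$ is nilpotent, of any Jordan type, then
\[
\Cen(h)=\CC h\quad\text{and}\quad\Nor(h)=\OO h.
\]
\end{corollary}
\begin{proof}
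Let $\mathbb F$ be the algebraic closure of the field generated by the entries of $B$. A linear transformation over $\mathbb F$ brings $B$ to Jordan form and preserves the hypothesis. Now remove the nonresonant terms degree by degree. The degree $j$ part of the resulting PDNF is the resonant part of $h_j$ plus a polynomial over $\mathbb F$ in the coefficients of $h_2,\ldots,h_{j-1}$. So this PDNF is $k$-transcendental, and Theorem \ref{mainthm} applies. For nilpotent $B$ one has $r=n$ and $\zz=0$.
\end{proof}

For convergent $h$ with nilpotent linear part as above, the analytic centralizer is of course trivial as well.

\subsection{Conditions on a finite jet}
To any fixed order, the description of the centralizer holds on a Zariski open set of jets.

\begin{proposition}\label{zariskiprop}
Let $r\geq2$. For every $s$ there are $m$ and a dense Zariski open set $\Omega\subseteq J^{m+1}$ with the following property. If $j^{m+1}f\in\Omega$, then every $g\in\Cen(f)$ agrees with an element of $\zz+\CC f$ up to degree $s$.
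\end{proposition}
\begin{proof}
We may assume that there is a nonlinear resonant monomial of degree $\leq s$. For $m\geq s$ put
\[
W_m(f)=\{g\in\LL/\LL_{>m};\ [g,f]\in\LL_{>m}\},
\]
and let $V_m(f)$ be the image of this space in $\LL/\LL_{>s}$. The $W_m(f)$ are finite dimensional, with inverse limit $\Cen(f)$. By the Mittag-Leffler property, $V_m(f)$ is the space of $s$-jets of $\Cen(f)$ for large $m$. Fix a $1$-transcendental $f^*$. By Theorem \ref{mainthm} we can choose $m$ with $\dim V_m(f^*)=d+1$.

Now $\dim V_m(f)$ is the difference of the dimensions of $W_m(f)$ and of the kernel of $W_m(f)\to V_m(f)$. Both are null spaces of matrices whose entries are polynomials on $J^{m+1}$, over the field generated by the entries of $A$. A minor that vanishes at $f^*$ vanishes identically. Hence $\dim V_m(f)=d+1$ on a dense open set. On its open subset where $j^s\wt f\neq0$, the $s$-jets of $\zz+\CC f$ fill $V_m(f)$.
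\end{proof}

So a finite jet determines the centralizer as soon as it bounds the order of the nonzero elements. To find such bounds we use the identity
\begin{equation}\label{monobracket}
[x^aD,\,x^bE]=x^{a+b}\bigl(\langle b,D\rangle E-\langle a,E\rangle D\bigr)
\end{equation}
for diagonal $D,E$ and $a,b\in\mathbb Z^n$. Every vector field of multidegree $b$ can be written as $x^bE$. If the bracket vanishes while $E\neq0$ and $\langle b,D\rangle\neq0$, then $E$ is a multiple of $D$ and $\langle b,D\rangle=\langle a,D\rangle$.

\begin{theorem}\label{jetthm}
Let $A=A_s$.
\begin{enumerate}[$(a)$]
\item Let $r\geq2$. Assume that there are $w\in\mathbb R_{>0}^n$ and a nonzero $a\in\Gamma$ such that $\langle b,w\rangle\geq\langle a,w\rangle$ for the multidegrees $b$ of all nonlinear resonant monomials. Then there is $m$ such that $\Cen(f)=\zz\oplus\CC f$ whenever $j^mf$ avoids a certain countable union of proper algebraic subsets of $J^m$.
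\item Assume that every resonant monomial $x^me_j$ has $m_j>0$. Let $a_1,\ldots,a_p$ be the primitive vectors on the extremal rays of the cone spanned by $\Gamma$, and let $L=1+\max|a_i|$. Then $\Cen(f)=\zz\oplus\CC f$ whenever $j^Lf$ lies in a certain subset of $J^L$ which has full measure and nonempty interior.
\end{enumerate}
In both cases the terms of higher degree are arbitrary.
\end{theorem}
\begin{proof}
In this proof the weight of multidegree $b$ is $\langle b,w\rangle$.
\begin{enumerate}[$(i)$]
\item For $(a)$, let $U$ be the span of the nonlinear resonant monomials of weight $\langle a,w\rangle$. Thus $\wt f$ is the sum of some $f_0\in U$ and terms of higher weight. If the diagonal entries of $D$ are linearly independent over $\QQ$, then by \eqref{monobracket} the map $\ad(x^aD)$ is injective on each weight space of $\LL$ of weight $>\langle a,w\rangle$. These spaces are finite dimensional and countable in number. As $x^aD\in U$, the map $\ad f_0$ is injective on all of them for $f_0$ outside a countable union of proper algebraic subsets of $U$.

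The lowest weight part of an element of $\Cen(f)$ commutes with $f_0$. For such $f_0$ we thus have $\Cen(f)\cap\LL_{>s}=0$, with $s$ depending only on $w$ and $a$. Now apply Proposition \ref{zariskiprop}.

\item In case $(b)$ we have $\wt f=\sum x^bD_b$, summed over the nonzero $b\in\Gamma$, with diagonal $D_b$. Put $D=D_{a_1}$, and require that all $D_{a_i}\neq0$ and that
\begin{equation}\label{noncond}
\langle b,D\rangle\notin\{0,\langle a_1,D\rangle\}\quad\text{for all }b\in\Gamma\setminus\{0,a_1\}.
\end{equation}
This removes countably many proper linear subspaces from $J^L$. Let $w_i=1$ on the support of $a_1$ and $w_i=|a_1|+1$ elsewhere. The elements of $\Gamma$ supported in the support of $a_1$ are multiples of $a_1$. Hence $\langle b,w\rangle\geq\langle a_1,w\rangle+1$ for all $b$ in \eqref{noncond}. Taking real parts, we see that \eqref{noncond} holds for all $D$ near $\diag(w)$.

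Let $g=\sum_{b\in\Gamma}x^bE_b$ commute with $f$. No $a_i$ is a sum of two nonzero elements of $\Gamma$. So the term of multidegree $a_i$ in $[g,\wt f]$ is $\langle a_i,E_0\rangle x^{a_i}D_{a_i}$. It follows that $E_0\in\zz$, and we may assume $E_0=0$.

If $g\neq0$, then its lowest weight part commutes with $x^{a_1}D$. Taking $b=2a_1$ in \eqref{noncond} gives $\langle a_1,D\rangle\neq0$. By \eqref{monobracket} and \eqref{noncond}, the lowest weight part therefore equals $\kappa x^{a_1}D$ with $\kappa\neq0$. Now $g-\kappa\wt f$ has no terms of multidegree $0$ or $a_1$, so by the same argument it is zero.\qedhere
\end{enumerate}
\end{proof}

Part $(b)$ gives the conclusion of \cite[Theorem 6]{KWZ} without the assumption that the invariants form a polynomial ring.

\begin{example}
\begin{enumerate}[$(a)$]
\item With $w=(1,\ldots,1)$, Theorem \ref{jetthm}$(a)$ covers every singular semisimple $A$ with $r\geq2$, and also the $1:1$ resonance $A=\diag(i,-i,i,-i)$.
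\item For $A=\diag(-12q,3,1)$ with an integer $q>1$, the invariant algebra needs at least $4q+1$ generators \cite[Subsection 4.4]{KWZ}. Here $r=2$ and $d=1$. Theorem \ref{jetthm}$(a)$ applies with $a=(1,4q,0)$ and $w=(1,1,4q+2)$, and generically $\Cen(f)=\CC A\oplus\CC f$.
\item For $A=\diag(1,-1,\sqrt2,2\sqrt2)$ we have $r=1$ and $d=2$. By Theorem \ref{onethm} the generic centralizer has dimension three.
\end{enumerate}
\end{example}

\subsection{Outlook}
Two questions remain open.
\begin{itemize}
\item We do not know whether, for every $A$ with $r\geq2$, a generic finite jet forces $\Cen(f)=\zz\oplus\CC f$ for all of its extensions. Theorem \ref{jetthm} does not cover nonzero nilpotent $A$. By Proposition \ref{zariskiprop}, what is missing is a bound on the order of commuting vector fields that is uniform over the extensions.
\item For $r=1$ and several Jordan blocks with the same eigenvalue, Theorem \ref{onethm} only bounds the generic dimension. Example \ref{derogex} shows that the upper bound can be attained.
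\end{itemize}

\section{Jacobi multipliers}\label{jacobisec}

A formal \emph{inverse Jacobi multiplier} of $f$ is a nonzero $\psi\in\OO$ with $X_f(\psi)=\dv f\cdot\psi$. Generic nonexistence was proved in \cite[Section 5]{KWZ}, by conditions on a finite jet, for certain linear parts whose invariants form a polynomial ring. The same section exhibits linear parts with $r=0$ and $r=1$ for which multipliers exist generically. For $r\geq2$ this never happens.

\begin{theorem}\label{jacthm}
If $r\geq2$ and $f$ is transcendental, then $f$ has no formal inverse Jacobi multiplier.
\end{theorem}
\begin{proof}
Let $f$ be $k$-transcendental, and suppose that $\psi$ is a multiplier. The divergence of a resonant monomial lies in $R$, so $\dv f\in R$. By Lemma \ref{nflem}$(b)$, $\psi$ belongs to $M=\OO_\alpha$ with $\alpha={\rm tr}\,A$. This module is contracting for $\nabla=X_f-\dv f$, and $\nabla\psi=0$. By Theorem \ref{mainthm}$(a)$ we may use Corollary \ref{subcor} in every rank.

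For $v\in\LL_{>k}$ put $G(v)=\dv v\cdot\psi-X_v(\psi)$. Applying a derivation $\delta$ with $\delta f=v$ to the multiplier equation gives $G(v)=\nabla(\delta\psi)\in\nabla M$. Moreover
\begin{equation}\label{Gleib}
G(\phi v)=\phi\,G(v)+\wh v(\phi)\psi,\qquad\phi\in R.
\end{equation}
The submodule $M_1=M\cap K\psi$ is stable, and $M/M_1$ is torsion free. By \eqref{Gleib} the image of $G$ in $M/M_1$ is a submodule. It lies in $\nabla(M/M_1)$, so it is zero by Corollary \ref{subcor}$(b)$. Hence $G$ takes its values in $M_1\cap\nabla M$.

By Lemma \ref{ranklem}$(c)$ we can choose $v\in\LL_{>k}$ with $\wh v\notin K\wh f$. Choose also a nonzero $h\in R$ with $hM_1\subseteq R\psi$. By \eqref{Gleib}, the map
\[
P(u)=G\bigl((hu/\psi)\,v\bigr)
\]
is a connection along $h\wh v$ on $M_1$. Corollary \ref{subcor}$(a)$ shows that $(PM_1+\nabla M_1)/\nabla M_1$ has finite dimension. This contradicts Proposition \ref{keyprop}.
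\end{proof}

\section{Appendix}

\subsection{Formal linear differential equations}
We recall some classical facts from \cite[Chapter 3]{PS}. Let $\mathbb P=\bigcup_m\CC((z^{1/m}))$ and $\partial=z\,d/dz$.
\begin{itemize}
\item The composition factors of a differential module over $\mathbb P$ have the form $(\mathbb P,\partial-\rho)$, where $\rho\in\bigcup_m\CC[z^{-1/m}]$ is unique modulo $\QQ$. We call these $\rho$ the \emph{exponents}. The multiplicity of $\rho$ is the dimension of the space of formal solutions \emph{of type $\rho$}, that is, with entries in $\exp(\int\rho\,dz/z)\,\mathbb P[\log z]$.
\item If the module is defined over $\mathbb F((z))$, with $\mathbb F\subseteq\CC$ algebraically closed, then its exponents have coefficients in $\mathbb F$.
\item For a nonzero scalar operator $\sum c_{ij}z^i\partial^j$ and rational $s\geq0$, let $\chi_s(T)=\sum c_{ij}T^j$, summed over the nonzero terms for which $i-sj$ is minimal. For $s>0$, the number of exponents with most singular term $cz^{-s}\neq0$ is the multiplicity of $c$ as a root of $\chi_s$. The multiplicity of a constant exponent $c$ is the number of roots of $\chi_0$ in $c+\QQ$. All counts include multiplicities.
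\end{itemize}

\subsection{Generic diagonal perturbations}

\begin{lemma}\label{odelem}
Let $\mathbb F\subseteq\CC$ be algebraically closed, and let $t_1,\ldots,t_p\in\CC$ be algebraically independent over $\mathbb F$. Let $B\in\mathbb F((z))^{p\times p}$, and let $\varepsilon$ be a unit of $\mathbb F[[z]]$. Then every exponent of
\[
\bigl(\partial+B+\varepsilon\diag(t_1,\ldots,t_p)\bigr)u=0
\]
has multiplicity one and has a coefficient outside $\mathbb F$.
\end{lemma}
\begin{proof}
Let $\rho$ be an exponent.
\begin{enumerate}[$(i)$]
\item For $\nu\in\mathbb F$ there is an automorphism of $\CC$ over $\mathbb F$ sending each $t_i$ to $t_i+\nu$. It adds $\nu\varepsilon I_p$ to the system, which shifts the set of exponents by $-\nu\varepsilon(0)$. If $\rho$ had coefficients in $\mathbb F$, it would be fixed by all these automorphisms, and every $\rho+\nu\varepsilon(0)$ would be an exponent. This is impossible, as there are at most $p$ exponents modulo $\QQ$.

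\item Let $\mathbb F_i$ be the algebraic closure of $\mathbb F(t_j;\,j\neq i)$. These fields intersect in $\mathbb F$, so we may fix $i$ such that $\rho$ has a coefficient outside $\mathbb F_i$. A solution of type $\rho$ with $u_i=0$ also solves the system with $t_i$ replaced by $0$. That system is defined over $\mathbb F_i((z))$, so $u=0$. Thus $u\mapsto\varepsilon u_i$ is injective on solutions of type $\rho$.

Let $L_1,\ldots,L_p$ be the rows of the operator with $t_i$ replaced by $0$. They are left linearly independent over the Ore domain $\mathbb F_i((z))[\partial]$. Hence there is a relation $\sum G_jL_j=P\varepsilon e_i^\tau$ over this ring, with $P\neq0$. For a solution $u$ of the original system it gives
\[
(P+t_iG_i)(\varepsilon u_i)=0.
\]
It remains to show that $\rho$ has multiplicity one for this scalar operator.

\item Let $cz^{-s}$ be the most singular term of $\rho$ with $c\notin\mathbb F_i$, and let $\rho_0$ be the sum of the more singular terms. Substituting $\partial+\rho_0$ for $\partial$ keeps the coefficients of $P$ and $G_i$ Puiseux series over $\mathbb F_i$. So we may assume $\rho_0=0$. Then $c$ is a root of $\chi_s=q_0+t_iq_1$, with $q_0,q_1\in\mathbb F_i[T]$.

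The greatest common divisor of $q_0$ and $q_1$ has no root in $c+\QQ$. After dividing by it, we are left with an irreducible polynomial over $\mathbb F_i(t_i)$. Its roots are simple. No two of them differ by a nonzero rational number, for otherwise the polynomial would be invariant under a nontrivial translation. Hence $\rho$ has multiplicity one.\qedhere
\end{enumerate}
\end{proof}

\end{document}
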